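\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\RoE}{\mathsf{RoE}}
\newcommand{\EoR}{\mathsf{EoR}}
\newcommand{\EoIR}{\mathsf{EoIR}}
\newcommand{\CR}{\mathsf{CR}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{observation}{Observation}

\title{Online Covering via the Expected Competitive Ratio,\\ and the Price of Confidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
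\maketitle

\begin{abstract}
We study online covering problems, such as Steiner tree, Steiner forest, facility location and set cover, with independent random requests. The usual guarantees bound the \emph{ratio of expectations} ($\RoE$) of the online and optimal costs. Garg, Gupta, Leonardi and Sankowski (SODA 2008) proved an $O(\log\log n)$ bound on the \emph{expected ratio} ($\EoR$) for Steiner tree, and it has remained open whether a constant is possible. Ezra et al.\ showed that the two measures are equivalent for prophet inequalities, and asked whether this extends to minimization.

We answer both questions affirmatively, and we bound the entire tail of the ratio. Let a covering problem have $\RoE$ $\alpha$, and competitive ratio $c(m)$ on $m$ adversarial requests. For every fixed $\eps>0$ we give one deterministic algorithm which, for all $\delta$ at once, is within a factor
\[
O\big(\alpha+c(\log^{1+\eps}(1/\delta))\big)
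\]
of the realized optimum with probability $1-\delta$. Both terms are needed. Thus confidence $1-\delta$ costs about as much as $\log(1/\delta)$ adversarial requests. The optimal ratio at this confidence is $\Theta(\log\log(1/\delta))$ for Steiner tree and for Steiner forest with i.i.d.\ requests, and $\Theta(\log\log(1/\delta)/\log\log\log(1/\delta))$ for facility location. The bound $\EoR=O(\RoE)$ also follows from a polynomial-time black-box reduction. For Steiner tree we obtain the optimal tail in polynomial time, from one sample per request, in adversarial order. The main new tool is a structure theorem for the lower tail of an arbitrary monotone subadditive function.
\end{abstract}

\section{Introduction}

In an online covering problem, requests arrive one at a time, and each must be satisfied on arrival by buying resources that cannot be returned. The standard example is Steiner tree, in which points of a metric space must be connected to a root. Against an adversary who makes $m$ requests, the best competitive ratio is $\Theta(\log m)$ \cite{IW}. Garg, Gupta, Leonardi and Sankowski \cite{GGLS} showed that independence removes the logarithm. If the requests are drawn from a known distribution, an online algorithm can keep its expected cost within a constant factor of the expected optimum. In other words, its \emph{ratio of expectations} ($\RoE$) is constant.

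Such a guarantee may say very little about the input that actually occurs.

\begin{example}
Consider one request, which is equally likely to be a point at distance $1$ or a point at distance $M$ from the root. The algorithm that first connects a sampled point and then connects the request has $\RoE$ at most $2$. Yet with probability $1/4$ it pays at least $M$ when the optimum is $1$.
\end{example}

The \emph{expected ratio} ($\EoR$) of the online cost to the realized optimum penalizes this behavior. For Steiner tree, Garg et al.\ proved an upper bound of $O(\log\log n)$ on the $\EoR$. Ezra, Leonardi, Reiffenh\"auser, Russo and Tsigonias-Dimitriadis \cite{ELRRT} later proved that $\RoE$ and $\EoR$ agree up to constants for prophet inequalities under every downward-closed constraint. They recorded the Steiner tree question as still open. They also asked whether their reductions have analogues for minimization, both for the $\EoR$ and for the expected inverse ratio ($\EoIR$).

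The motivation for the $\EoR$ is aversion to risk, and a risk-averse decision-maker would like more: a ratio that holds with probability $1-\delta$, for a $\delta$ of her choice. In prophet inequalities this is impossible even for a single choice \cite{ELRRT}. In covering problems there is a much milder obstruction.

\begin{example}\label{ex:adv}
The Steiner tree adversary of \cite{IW} uses $m$ requests in a graph with $O(m^2)$ vertices. Draw $m$ vertices of this graph independently and uniformly. With probability $e^{-O(m\log m)}$, they are exactly the sequence on which the algorithm has ratio $\Omega(\log m)$. Hence no algorithm has ratio $o(\log\log(1/\delta))$ with probability $1-\delta$.
\end{example}

In this example chance imitates a short adversarial sequence. It is not clear that chance can do nothing worse, since an event of probability $\delta$ may involve all $n$ requests, and may make the optimum far smaller than its mean. Our \textbf{guiding question} is the following.
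\begin{center}
\emph{What competitive ratio can be guaranteed with probability $1-\delta$?}
\end{center}

\subsection{Our contributions}

We show that the obstruction of Example~\ref{ex:adv} is essentially the only one. For a covering problem $\Pi$, let $\RoE(\Pi)$ be the optimal ratio of expectations on the worst product distribution. Let $c(m)$ be the optimal deterministic competitive ratio on $m$ adversarial requests.

\begin{theorem*}[The price of confidence, Theorem~\ref{thm:main}]
For every covering problem $\Pi$, product distribution and $\eps\in(0,1]$, there is a deterministic online algorithm that, for every $\delta\le 1/2$, has ratio
\[
O\Big(\RoE(\Pi)/\eps+c\big(\log^{1+\eps}(1/\delta)\big)\Big)
\]
with probability at least $1-\delta$.
\end{theorem*}

The same algorithm has this guarantee on every prefix of the input, and it is $O(c(n))$-competitive on every input. With $U$ the set of possible requests, we prove a lower bound of $\Omega(\RoE(\Pi)+c(\log(1/\delta)/\log|U|))$. The two bounds match for Steiner tree, Steiner forest and facility location (Corollary~\ref{cor:tight}).

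Integrating the tail, and proving a converse, answers the question of Ezra et al.\ for both measures.

\begin{theorem*}[Equivalence of the three measures, Corollary~\ref{cor:equiv}]
For every covering problem $\Pi$, the quantities $\RoE(\Pi)$, $\EoR(\Pi)$ and $1/\EoIR(\Pi)$ are within absolute constant factors of each other.
\end{theorem*}

The algorithm of the first theorem is not efficient in general. However, every polynomial-time $\RoE$ algorithm yields a polynomial-time $\EoR$ algorithm with a constant-factor loss (Theorem~\ref{thm:poly}). For Steiner tree we settle the problem of Garg et al.\ in a strong form.

\begin{theorem*}[Steiner tree from one sample, Theorem~\ref{thm:steiner}]
There is a polynomial-time Steiner tree algorithm that uses one sample from each distribution and, for every $\delta\le1/4$, has ratio $O(\log\log(1/\delta))$ with probability $1-\delta$. In particular, its $\EoR$ is constant. The arrival order may depend on all samples and requests.
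\end{theorem*}

\subsection{Our techniques}

Let $L\approx\ln(1/\delta)$, and let $B$ be the $e^{-L}$-quantile of the optimum. The realized optimum is at least $B$ except with probability $e^{-L}$. It therefore suffices to spend $O(\RoE(\Pi)\cdot B)$ and satisfy all but about $L$ requests, since a worst-case algorithm can handle the rest. There are two difficulties.

\smallskip\noindent\textbf{The lower tail of the optimum.}
The mean of the optimum may be much larger than $B$. We cannot condition on the optimum being at most $B$, because this destroys the independence that the $\RoE$ algorithm needs. We prove instead that one can \emph{censor} a set of requests, fixed in advance, so that only $O(L^{1+\eps})$ censored requests are expected to arrive and the mean optimum of the others is $O(B/\eps)$. Censoring preserves independence. The proof covers the uncensored input by $O(1/\eps)$ \emph{independent} samples of the conditioned distribution. Independence lets us multiply the probabilities with which the samples miss a given request.

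\smallskip\noindent\textbf{The upper tail of the algorithm.}
The $\RoE$ algorithm is cheap only on average. Restarting it until it succeeds would multiply its cost by $L$. We observe that Talagrand's proof of his two-point control inequality can be carried out online. This lets us steer two copies of the algorithm along fictitious inputs on which they are \emph{certain} to be cheap. These inputs contain all but $O(L)$ of the true requests.

\subsection{Related Work}

The closest earlier results are those of \cite{GGLS} and \cite{ELRRT}. The reductions in \cite{ELRRT} separate large elements from small ones and use concentration of the optimum. We borrow their treatment of large elements in Section~\ref{sec:converse}. Bounds on the $\RoE$ are known for Steiner tree, Steiner forest and facility location with i.i.d.\ requests \cite{GGLS}, for set cover \cite{GGLMSS}, and for facility location and set cover with non-identical distributions \cite{GKL}.

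Algorithms with a sample are studied in \cite{AFGS}, and with a corrupted sample in \cite{HKLNP}. Requests drawn from a Markov random field are studied in \cite{GGPS}. These works bound expected costs. Komm et al.\ \cite{KKKM} turn expected guarantees of randomized algorithms into high-probability guarantees for problems such as paging. There the input is adversarial, and the failure probability is measured in terms of the optimal cost.

Several of our ingredients have earlier sources. The inequality in Lemma~\ref{lem:tal} is due to Talagrand \cite{Tal}, and its use for subadditive functions is due to Schechtman \cite{Sch}. We add only the online implementation. An online form of concentration in Hamming distance appears in \cite{EMM}. Lemma~\ref{lem:censor} is, to our knowledge, new. Its proof builds on the entropy and coupling method of Marton \cite{Mar} and Dembo \cite{Dem}, and uses a selection rule of Alaei \cite{Ala}. Algorithm~\ref{alg} follows the doubling framework of Azar, Panigrahi and Touitou \cite{APT}, who combine an online algorithm with partial solutions for predicted requests.

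\section{Preliminaries}\label{sec:prelim}

\subsection{Model and Notation}

\begin{definition}
A \emph{covering problem} $\Pi$ consists of a finite set $E$ of resources, a monotone subadditive cost function $\kappa:2^E\to\mathbb R_{\ge0}$ with $\kappa(\emptyset)=0$, and a finite set $U$ of requests. Each request is \emph{satisfied} by a nonempty upward-closed family of subsets of $E$. The set $U$ contains a null request $\bot$, which is satisfied by $\emptyset$.
\end{definition}

In network design the resources are edges. In facility location they are facilities and client--facility connections, and a client is identified by its location and arrival time. Subadditive costs also capture load balancing.

For a sequence $x$ of requests, $f(x)$ is the least cost of a set satisfying all of them. The function $f$ depends only on the set of entries of $x$, and it is monotone and subadditive. An online algorithm keeps a growing set of resources that satisfies the requests seen so far. We write $a(x)$ for its cost after reading $x$. Resources of cost zero are owned from the start, and we scale so that the least positive cost is $1$. Thus $f(x)=0$ or $f(x)\ge1$. We set $0/0=1$.

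The input is $X=(X_1,\dots,X_n)\sim D=D_1\times\dots\times D_n$, presented in this order, and $X_{\le k}$ denotes its prefix of length $k$. Optimizing over online algorithms that know $D$, define
\[
\RoE(\Pi,D)=\min\frac{\E[a(X)]}{\E[f(X)]},\quad
\EoR(\Pi,D)=\min\E\Big[\frac{a(X)}{f(X)}\Big],\quad
\EoIR(\Pi,D)=\max\E\Big[\frac{f(X)}{a(X)}\Big].
\]
Let $\CR_\delta(\Pi,D)$ be the least $t$ such that some algorithm has $\Pr[a(X)>t f(X)]\le\delta$. Each of these optima is attained by a deterministic algorithm, because there are finitely many such algorithms and each objective is linear in the algorithm's distribution. Omitting $D$ means taking the worst case over all $n$ and $D$. The \emph{$p$-quantile} of a random variable $F$ is the least $B$ with $\Pr[F\le B]\ge p$. It satisfies $\Pr[F<B]<p$.

\begin{definition}
For $Z=(Z_1,\dots,Z_k)$ with $Z_i\subseteq U$, the \emph{censored} sequence $x^Z$ is obtained from $x$ by replacing $x_i$ with $\bot$ whenever $x_i\in Z_i$. The censoring is \emph{uniform} if all $Z_i$ are equal. Let $\alpha(D)$ be the maximum of $\RoE(\Pi,D')$ over the laws $D'$ of censored prefixes of $X$. If $D$ is i.i.d., we take the maximum only over uniform censorings.
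\end{definition}

Censored sequences have product distributions, so $1\le\alpha(D)\le\RoE(\Pi)$. If $D$ is i.i.d., then $\alpha(D)$ is at most the worst $\RoE$ of an i.i.d.\ distribution.

Finally, $c(m)$ is the best ratio of a deterministic online algorithm on arbitrary sequences of at most $m$ requests, with $c(0)=1$. The following facts are proved in Appendix~\ref{app}.

\begin{observation}\label{obs:c}
The function $c$ is nondecreasing, and $c(m)\le m$ and $c(tm)\le t\,c(m)$ for integers $m,t\geq 1$. For every $n$, a single deterministic algorithm has ratio at most $4c(m)$ on sequences of length $m$, for all $m\le n$.
\end{observation}

\subsection{Structural Properties}

Our first tool is an online form of Talagrand's inequality. Its proof is in Appendix~\ref{app}.

\begin{lemma}[``Shadow the input'']\label{lem:tal}
Let $P$ be a product distribution with finite support, and let $A$ be a nonempty subset of its support. There is a deterministic map from sequences $x$ in the support to pairs $y^1,y^2\in A$ such that $y^1_i$ and $y^2_i$ depend only on $x_1,\dots,x_i$, and the number $K(x)=|\{i:x_i\notin\{y_i^1,y_i^2\}\}|$ satisfies
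\[
\E_{X\sim P}\big[2^{K(X)}\big]\le P(A)^{-2}.
\]
\end{lemma}

The positions counted by $K$ depend on the whole history. The next lemma shows that, for a slightly larger price, the exceptional requests can be named in advance. It uses only that $f$ is a nonnegative monotone subadditive set function that ignores $\bot$.

\begin{lemma}[``Censor the lower tail'']\label{lem:censor}
Let $X=(X_1,\dots,X_k)\sim D$ satisfy $\Pr[f(X)\le B]\ge e^{-L}$, where $L\ge1$. For every integer $q\ge3$ there is a censoring $Z$ such that
\[
\sum_{i=1}^k D_i(Z_i)\le4L^{1+2/(q-2)}
\qquad\text{and}\qquad
\E[f(X^Z)]\le4(q+1)B .
\]
If $D$ is i.i.d., then $Z$ can be taken to be uniform.
\end{lemma}

We first define the quantities that determine $Z$. Let $Q$ be $D$ conditioned on $\{f\le B\}$, so that $\KL(Q\|D)\le L$. For $Y\sim Q$ and $u$ in the support of $D_i$, put
\[
G_i(u)=\frac{\Pr[Y_i=u\mid Y_1,\dots,Y_{i-1}]}{D_i(u)},
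\qquad
\eta_i(u)=\E\big[(1-G_i(u))_+\big].
\]
The number $\eta_i(u)$ is deterministic. It measures how much the conditioning suppresses request $u$ at time $i$. All sums over $u$ below range over the support of $D_i$.

Let $\varphi(t)=t\ln t-t+1$. Since $\sum_uD_i(u)G_i(u)=1$, the chain rule gives
\[
\KL(Q\|D)=\sum_i\sum_uD_i(u)\,\E[\varphi(G_i(u))].
\]
We have $\varphi\ge0$, $\varphi(1)=\varphi'(1)=0$, and $\varphi''\ge1$ on $(0,1]$. Hence $\varphi(t)\ge\frac12(1-t)_+^2$, and Jensen's inequality yields
\begin{equation}\label{eq:entropy}
\sum_{i=1}^k\sum_uD_i(u)\,\eta_i(u)^2\le2L .
\end{equation}
Set $\gamma=L^{-1/(q-2)}\le1$.

\begin{claim}\label{cl:cover}
Let $h\le k$. Suppose that $\eta_i(u)<\gamma$ whenever $i\le h$ and $u\notin Z_i$. Then $\E[f(X_{\le h}^Z)]\le2(q+1)B$.
\end{claim}

\begin{proof}
Let $Y^1,\dots,Y^q$ be independent samples of $Q$, and let $G^j_i$ be the function $G_i$ of the sample $Y^j$. We reveal the samples one coordinate at a time and construct a sequence $V_1,\dots,V_h$.

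Fix $i$ and condition on everything before step $i$. Then $Y_i^1,\dots,Y_i^q$ are independent, and $Y_i^j=u$ with probability $D_i(u)G_i^j(u)$. For $u\notin Z_i$ choose numbers $b^j(u)$ with
\[
0\le b^j(u)\le G_i^j(u),\qquad \sum_{j=1}^qb^j(u)=\min\Big\{1,\sum_{j=1}^qG_i^j(u)\Big\}.
\]
For $u\in Z_i$ put $b^j(u)=0$. For $1\le j\le q+1$ let
\[
\pi_j=1-\frac12\sum_{l<j}\sum_uD_i(u)\,b^l(u)\ \ge\ \frac12 .
\]
Inspect $Y_i^1,\dots,Y_i^q$ in order. If nothing has been selected yet and $Y_i^j=u$, \emph{select} it with probability $b^j(u)/(2\pi_jG_i^j(u))$, which is at most $1$. By induction and independence, nothing is selected before $j$ with probability $\pi_j$, and the $j$th sample is selected with value $u$ with probability $\frac12D_i(u)b^j(u)$.

If nothing is selected, we use fresh randomness to \emph{insert} at most one request. We do so in such a way that each $u\notin Z_i$ is inserted with overall probability
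\begin{equation}\label{eq:insert}
\frac12D_i(u)\Big(1-\sum_jb^j(u)\Big)=\frac12D_i(u)\Big(1-\sum_jG_i^j(u)\Big)_+
\le\frac12D_i(u)\prod_{j=1}^q\big(1-G_i^j(u)\big)_+ .
\end{equation}
This is possible because the selection and insertion probabilities sum to at most $1/2$. Let $V_i$ be the selected or inserted request, and let $V_i=\bot$ if there is none.

Whatever the history, each non-null $u\notin Z_i$ is output with probability exactly $D_i(u)/2$. Therefore $V$ is distributed as $X_{\le h}^Z$ with every entry independently erased with probability $1/2$. The erased entries have the same law as the retained ones. By subadditivity, $\E[f(X^Z_{\le h})]\le2\,\E[f(V)]$.

The selected requests all occur in $Y^1,\dots,Y^q$, so together they cost at most $qB$. An inserted request $u$ has $\eta_i(u)<1$. It therefore occurs in some sequence in the support of $Q$, and $f(u)\le B$. The factors in \eqref{eq:insert} are independent, since each depends on a different sample. By \eqref{eq:entropy}, the expected number of insertions is at most
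\[
\frac12\sum_{i\le h}\sum_{u\notin Z_i}D_i(u)\,\eta_i(u)^q\le\frac12\,\gamma^{q-2}\cdot2L=1 .
\]
Hence $\E[f(V)]\le(q+1)B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:censor}]
Take $Z_i=\{u:\eta_i(u)\ge\gamma\}$. By \eqref{eq:entropy}, $\sum_iD_i(Z_i)\le2L/\gamma^2=2L^{1+2/(q-2)}$. Claim~\ref{cl:cover} with $h=k$ gives the second bound.

Now let $D$ be i.i.d. Then $Q$ is exchangeable, so $G_i(u)=\Pr[Y_k=u\mid Y_1,\dots,Y_{i-1}]/D_1(u)$. This is a martingale in $i$, and so $\eta_i(u)$ is nondecreasing in $i$ by convexity. Put $h=\lceil k/2\rceil$ and let every $Z_i$ equal $\{u:\eta_h(u)\ge\gamma\}$. At least $h$ indices $i$ satisfy $i\ge h$, so \eqref{eq:entropy} gives $h\,D_1(Z_1)\gamma^2\le2L$. Thus $k\,D_1(Z_1)\le4L/\gamma^2$. Claim~\ref{cl:cover} applies to the first $h$ requests. The remaining $k-h\le h$ requests are distributed as a prefix of these, so subadditivity finishes the proof.
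\end{proof}

The trade-off between the two conclusions of the lemma is unavoidable.

\begin{example}\label{ex:tradeoff}
Fix an integer $s$ and let $\eps=1/s$. Take $N=L^{1+2\eps}$ blocks of $4s$ requests. Each request is present independently with probability $p=L^{-\eps}/(4s)$. Let $f$ be the largest number of requests present in one block. Then $\Pr[f\le1]\ge(1-L^{-2\eps}/2)^N\ge e^{-L}$. A censoring of total probability at most $L^{1+\eps}/2$ leaves $s$ uncensored requests in each of at least $N/3$ blocks. Since $Np^s\to\infty$ as $L\to\infty$, the censored input has $\E[f]\ge(1-o(1))/\eps$.
\end{example}

\section{From $\RoE$ to $\EoR$ and Beyond: Problem-Based Reduction}\label{sec:main}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. For every covering problem $\Pi$, product distribution $D$ and $\eps\in(0,1]$, there is a deterministic online algorithm such that, for all $k\le n$ and all integers $L\ge1$,
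\[
\Pr\Big[a(X_{\le k})>C\Big(\frac{\alpha(D)}{\eps}+c\big(\lceil L^{1+\eps}\rceil\big)\Big)f(X_{\le k})\Big]\le2e^{-L}.
\]
Moreover, $a(x)\le C\,c(k)f(x)$ for every sequence $x$ of $k\le n$ requests.
\end{theorem}

A \emph{helper} is an online procedure that buys resources but need not satisfy the requests. It \emph{misses} a request if its own purchases, up to and including that step, do not satisfy it. All our algorithms combine helpers of increasing budgets with a fallback algorithm, as follows.

\begin{algorithm}[H]
\caption{Doubling with helpers}\label{alg}
\KwData{Helpers $H_1,H_2,H_4,\dots$ and a fallback online algorithm $W$}
\textbf{Assumption:} $H_T$ spends at most $\sigma T$ on every input\;
Buy nothing until the first request $x_i$ with $f(x_i)>0$. Then enter stage $T=1$, start a copy of $W$, and process this request and each later one as follows\;
(1) Run all helpers $H_{T'}$ with $T'\le T$ on $x_1,\dots,x_i$, and buy what they buy\;
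(2) If $x_i$ is still unsatisfied, pass it to the current copy of $W$\;
(3) If the total cost of this copy is at most $T$, buy what it buys. Otherwise double $T$, start a new copy of $W$, and return to (1) with the same request\;
\end{algorithm}

\begin{lemma}[``Double the budget'']\label{lem:double}
If Algorithm~\ref{alg} does not pass stage $T$, its cost is at most $2(\sigma+1)T$. Suppose further that $W$ has ratio $w(m)\ge1$ on sequences of at most $m$ requests. If $f(x)>0$ and $H_{T_0}$ misses at most $N$ requests of $x$, then
\[
a(x)\le4(\sigma+1)\max\{T_0,\ w(N)f(x)\}.
\]
In particular, $a(x)\le4(\sigma+1)w(k)f(x)$ for every sequence $x$ of length $k$.
\end{lemma}

\begin{proof}
For each stage $T'\le T$, the helper $H_{T'}$ and the copy of $W$ together cost at most $(\sigma+1)T'$. This gives the first statement. For the second, let $T$ be the least power of two that is at least $\max\{T_0,w(N)f(x)\}$. In stage $T$, the copy of $W$ receives only requests missed by $H_{T_0}$. Its cost is thus at most $w(N)f(x)\le T$, and the stage never ends. For the last statement take $T_0=1$ and $N=k$, noting that nothing is bought when $f(x)=0$.
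\end{proof}

The two structural lemmas supply the helpers. Write $\alpha=\alpha(D)$ and $q=\lceil2/\eps\rceil+2$.

\begin{lemma}[``Serve all but a few'']\label{lem:helper}
If $\Pr[f(X_{\le k})\le B]\ge e^{-L}$ with $L\ge1$, then some deterministic helper spends at most $22q\alpha B$ on every input and, with probability at least $1-e^{-L}$, misses at most $11L^{1+\eps}$ of the first $k$ requests.
\end{lemma}

\begin{proof}
Let $Z$ be the censoring from Lemma~\ref{lem:censor}, and let $P$ be the law of $X_{\le k}^Z$. By the definition of $\alpha$, some deterministic algorithm has expected cost at most $4(q+1)\alpha B$ under $P$. Let $A$ be the set of sequences in the support of $P$ on which it spends at most $8(q+1)\alpha B$. By Markov's inequality, $P(A)\ge1/2$.

The helper censors the requests and uses Lemma~\ref{lem:tal} to generate $y^1,y^2\in A$ online. It runs one copy of the algorithm on each of these sequences and buys what the copies buy. It stops after step $k$, or upon a request outside the support. It always spends at most $16(q+1)\alpha B\le22q\alpha B$.

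The number $N$ of missed requests is at most $N_1+K$, where $N_1=|\{i\le k:X_i\in Z_i\}|$. Put $M=L^{1+\eps}$. By independence, $\E[2^{N_1}]\le e^{\E[N_1]}\le e^{4M}$. By Lemma~\ref{lem:tal}, $\E[2^K]\le4$. The Cauchy--Schwarz inequality gives $\E[2^{N/2}]\le2e^{2M}$. As $M\ge1$,
\[
\Pr[N>11M]\le2e^{2M}\,2^{-5.5M}\le e^{-M}\le e^{-L}.\qedhere
\]
\end{proof}

It remains to divide each budget among the confidence levels, so that one algorithm works for all $L$ and $k$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $L\in\{1,\dots,n\}$ let $m(L)=\lfloor11L^{1+\eps}\rfloor$, and let $\rho(L)$ be the least power of two that is at least $q\alpha+c(m(L))$. For each value $\rho$ of this function, let $L_\rho$ be the largest $L\le n$ with $\rho(L)=\rho$. For each stage $T$, let $k(T,\rho)$ be the largest $k\in\{0,\dots,n\}$ with
\[
\Pr[f(X_{\le k})\le T/\rho]\ge e^{-L_\rho}.
\]
Let $H_{T,\rho}$ be the helper of Lemma~\ref{lem:helper} for the parameters $k(T,\rho)$, $B=T/\rho$ and $L_\rho$. The helper $H_T$ runs $H_{T,\rho}$ for all $\rho$. The values $\rho$ are distinct powers of two and are at least $q\alpha$, so $H_T$ spends at most $\sum_\rho22q\alpha T/\rho\le44T$.

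Run Algorithm~\ref{alg} with $\sigma=44$ and with the fallback from Observation~\ref{obs:c}, for which $w=4c$. Lemma~\ref{lem:double} gives the bound on every input. That bound also implies the tail bound when $L>n$.

Fix $k$ and $L\le n$. Let $\rho=\rho(L)$ and $L'=L_\rho\ge L$. Let $B^*$ be the $e^{-L'}$-quantile of $f(X_{\le k})$, and let $T_0$ be the first stage with $T_0\ge\rho B^*$. Then $k(T_0,\rho)\ge k$. Hence, with probability at least $1-2e^{-L'}$, both of the following hold:
\begin{enumerate}
\item $f(X_{\le k})\ge B^*$;
\item $H_{T_0}$ misses at most $m(L')$ of the first $k$ requests.
\end{enumerate}
Assume both, and assume $f(X_{\le k})>0$, since otherwise nothing is bought. Then $T_0\le\max\{1,2\rho B^*\}\le2\rho f(X_{\le k})$. Also $c(m(L'))\le\rho(L')=\rho$. Lemma~\ref{lem:double} gives $a(X_{\le k})\le720\,\rho f(X_{\le k})$. Finally, $\rho\le2q\alpha+22\,c(\lceil L^{1+\eps}\rceil)$ by Observation~\ref{obs:c}, and $q\le5/\eps$.
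\end{proof}

With $\eps=1$ and $c(m)\le m$, the ratio exceeds $C(\alpha+L^2)$ with probability at most $2e^{-L}$. Summing over $L$ gives the following.

\begin{corollary}\label{cor:eor}
For every $\Pi$ and $D$, we have $\EoR(\Pi,D)=O(\alpha(D))$. The same algorithm satisfies $\E[(a(X)/f(X))^p]^{1/p}=O(\alpha(D)+p^2)$ for all $p\ge1$.
\end{corollary}

\section{From $\EoR$ to $\RoE$: Instance-Based Reduction}\label{sec:converse}

In the other direction no censoring is needed, and the weaker $\EoIR$ guarantee is enough.

\begin{theorem}\label{thm:converse}
For every covering problem $\Pi$ and product distribution $D$,
\[
\RoE(\Pi,D)\le\frac{11}{\EoIR(\Pi,D)}\le11\,\EoR(\Pi,D).
\]
\end{theorem}

\begin{proof}
The second inequality is Jensen's. For the first, let $\mu=\E[f(X)]$, which we may assume is positive. Take a deterministic algorithm with $\E[f(X)/a(X)]=\EoIR(\Pi,D)=1/t$, where $t\ge1$. Pointwise,
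\[
\frac{f(X)}{a(X)}\le\mathbf 1[a(X)\le2t\mu]+\frac{f(X)}{2t\mu}.
\]
So the set $A$ of sequences in the support with $a\le2t\mu$ has probability at least $1/(2t)$.

Generate $y^1,y^2\in A$ by Lemma~\ref{lem:tal} and run the algorithm on both, at cost at most $4t\mu$. Serve each missed request $u$ separately, at cost $f(u)$. There are at most $K$ missed requests, and $\E[K]\le2\log_2(2t)\le2.2t$. Those with $f(u)\le2\mu$ therefore cost at most $4.4t\mu$ in expectation.

Call a request $u$ \emph{large} if $f(u)>2\mu$. By Markov's inequality, with probability at least $1/2$ no request is large. The event that no request other than $X_i$ is large thus has probability at least $1/2$, and it is independent of $X_i$. Hence
\[
\sum_i\E\big[f(X_i)\mathbf 1[X_i\text{ is large}]\big]\le2\sum_i\E\big[f(X_i)\mathbf 1[X_i\text{ is the only large request}]\big]\le2\mu .
\]
The total expected cost is at most $(8.4t+2)\mu\le11t\mu$.
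\end{proof}

Together with Corollary~\ref{cor:eor}, this proves the equivalence.

\begin{corollary}\label{cor:equiv}
For every covering problem $\Pi$,
\[
\frac{\RoE(\Pi)}{11}\le\frac1{\EoIR(\Pi)}\le\EoR(\Pi)\le O(\RoE(\Pi)).
\]
The same holds when all three measures are restricted to i.i.d.\ distributions.
\end{corollary}

\section{The Price of Confidence: Impossibility of a Better Reduction}\label{sec:lower}

We now show that both terms in Theorem~\ref{thm:main} are needed, even for randomized algorithms.

\begin{proposition}\label{prop:lower}
Let $\Pi$ be a covering problem.
\begin{enumerate}
\item If $\delta\le1/2$, then $\CR_\delta(\Pi,D)\ge\RoE(\Pi,D)/22$ for every $D$.
\item Suppose every deterministic algorithm has ratio at least $t$ on some sequence in $U_1\times\dots\times U_m$, where $|U_i|\le b$. If $D$ is uniform on this product and $\delta<b^{-m}$, then $\CR_\delta(\Pi,D)\ge t$. In particular, $\CR_\delta(\Pi)\ge c(m)$ whenever $\delta<|U|^{-m}$.
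\end{enumerate}
\end{proposition}

\begin{proof}
If $\Pr[a(X)\le tf(X)]\ge1/2$, then $\EoIR(\Pi,D)\ge1/(2t)$. Theorem~\ref{thm:converse} now gives the first part. For the second, fix the algorithm's random bits. Some sequence forces ratio at least $t$, and this sequence has probability at least $b^{-m}$. Now average over the bits. For the last statement take every $U_i=U$, padding shorter sequences with $\bot$.
\end{proof}

\begin{corollary}\label{cor:tight}
In the worst case over metrics and distributions, the optimal $\EoR$ is $\Theta(1)$ for each of the following problems. The optimal ratio with probability $1-\delta$, as $\delta\to0$, is:
\begin{enumerate}
\item $\Theta(\log\log(1/\delta))$ for Steiner tree and Steiner forest with i.i.d.\ requests;
\item $\Theta\big(\log\log(1/\delta)/\log\log\log(1/\delta)\big)$ for metric facility location with independent requests.
\end{enumerate}
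\end{corollary}

\begin{proof}
The $\RoE$ is $O(1)$ for Steiner tree and Steiner forest under every i.i.d.\ distribution \cite{GGLS}. It is $O(1)$ for facility location under every product distribution, by the reduction of \cite{GKL} applied to the random-order algorithm of \cite{Mey}. These results cover censored inputs: $\bot$ can be represented by the root, by a pair $(v,v)$, or by a client at a remote free facility. Hence $\alpha(D)=O(1)$.

The deterministic ratio on $m$ requests is $O(\log m)$ for the first two problems \cite{IW,BC}, and $O(\log m/\log\log m)$ for the third \cite{Fot}. The upper bounds follow from Theorem~\ref{thm:main} with $\eps=1$. The matching adversarial lower bounds of \cite{IW,Fot} use metrics with $m^{O(1)}$ points. The lower bounds follow from Proposition~\ref{prop:lower} with $m=\lfloor\sqrt{\ln(1/\delta)}\rfloor$.
\end{proof}

\begin{remark}
As for prophet inequalities \cite{ELRRT}, $\EoR(\Pi,D)$ cannot be bounded in terms of $\RoE(\Pi,D)$ alone. Given an instance, append a final request that, with probability $1/2$, demands a new resource of price $M$ and is otherwise null. As $M\to\infty$ the $\RoE$ tends to $1$, while the $\EoR$ drops by at most a factor of $2$. The original $\EoR$ can be arbitrarily large, by Theorem~\ref{thm:converse} and the $\RoE$ lower bound for set cover \cite{GGLMSS}.
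\end{remark}

\section{Polynomial-Time Algorithms}\label{sec:poly}

\subsection{A Black-Box Reduction}

If we give up the optimal tail, the reduction becomes simple and efficient. Assume that costs and feasibility can be evaluated in polynomial time, and that a cheapest solution for a single request can be found in polynomial time.

\begin{theorem}\label{thm:poly}
Let $\alpha\ge1$ be known. Suppose a polynomial-time algorithm $\mathcal A$, given sample access to any uniform censoring of $D$, has $\RoE$ at most $\alpha$ on that distribution. Then some polynomial-time algorithm with sample access to $D$ satisfies, for all integers $L\ge1$,
\[
\Pr[a(X)>C\alpha L^3f(X)]\le3e^{-L},
\]
where $C$ is an absolute constant. In particular, its $\EoR$ is $O(\alpha)$.
\end{theorem}

\begin{proof}
The helper $H_T$ does the following for each power of two $L\le n$. It sets $\tau=T/(\alpha L^3)$, censors all requests $u$ with $f(u)>\tau$, and runs $\mathcal A$ on the censored input $X^Z$. A run is abandoned just before its cost would exceed $15\alpha L\tau$. If this happens when $i$ true requests have been seen, a new run is started with fresh randomness. It is fed a freshly sampled censored prefix of length $i$, followed by the remaining censored requests. At most $L$ runs are made.

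Thus $H_T$ spends at most $\sum_L15T/L\le30T$. The fallback serves each request separately, so $w(m)=\max\{1,m\}$. The number of stages is polynomial in the input size.

It suffices to consider powers of two $L\le n$. Indeed, we may round $L$ up, and the ratio is always $O(n)$ by Lemma~\ref{lem:double}. Let $B^*$ be the $e^{-L}$-quantile of $f(X)$, and let $T_0$ be the first stage with $T_0\ge\alpha L^3B^*$. The corresponding threshold satisfies $\tau\ge B^*$, so $\Pr[f(X^Z)\le\tau]\ge\Pr[f(X)\le\tau]\ge e^{-L}$.

Apply Lemma~\ref{lem:tal} to the event $\{f(X^Z)\le\tau\}$. It gives $f(X^Z)\le(2+K)\tau$ with $\E[K]\le2L/\ln2\le3L$. Hence $\E[f(X^Z)]\le5L\tau$. Conditioned on the past, each run receives an input distributed as $X^Z$, so it is abandoned with probability at most $1/3$. All $L$ runs are abandoned with probability at most $e^{-L}$.

Let $N_1$ be the number of censored requests. Since $e^{-\E[N_1]}\ge\Pr[N_1=0]\ge e^{-L}$, we have $\E[N_1]\le L$. Therefore $\Pr[N_1>3L]\le e^L2^{-3L}\le e^{-L}$.

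Each abandoned run misses at most one uncensored request. So, with probability at least $1-3e^{-L}$, the helper $H_{T_0}$ misses at most $4L$ requests and $f(X)\ge B^*$. Lemma~\ref{lem:double} completes the proof.
\end{proof}

With the algorithms of \cite{GGLS,GKL}, this gives constant $\EoR$ in polynomial time for the problems of Corollary~\ref{cor:tight}. It also gives $\EoR$ $O(\log(sn))$ for set cover with $s$ sets.

\subsection{Steiner Tree from a Single Sample}

Let the requests be points of a rooted metric space with distance $d$. The distributions are unknown and need not be identical. The algorithm receives samples $s_i\sim D_i$, independent of each other and of $X$.

\begin{theorem}\label{thm:steiner}
There are a deterministic polynomial-time algorithm and an absolute constant $C$ such that the following holds for all $k\le n$ and all integers $L\ge1$. With probability at least $1-3e^{-L}$, for every order in which $X_1,\dots,X_k$ may be presented, the algorithm serves them at cost at most $C(1+\ln L)f(X_{\le k})$.
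\end{theorem}

We use two known facts.
\begin{itemize}
\item[(F1)] For all $k'$ and $m$, one can compute in polynomial time a tree $\mathcal T(k',m)$ that contains the root and all but at most $m$ of $s_1,\dots,s_{k'}$, counted with multiplicity, and costs at most $4$ times the cheapest such tree. This follows from the $2$-approximation for $k$-MST \cite{Garg}, applied to the samples and many copies of the root. Ignoring Steiner points loses another factor of $2$.
\item[(F2)] For any sequence $x$ of $t\ge1$ points, the sum of the distances from each point to the nearest of the root and the earlier points is $O(\log(2t))f(x)$ \cite{IW}.
\end{itemize}

Let $m_j=2^{2^j}$. For every $j\ge0$ with $m_j<n$, the helper $H_T$ buys $\mathcal T(k',m_j)$ for the largest $k'\in\{0,\dots,n\}$ for which this tree costs at most $T/2^j$. It spends at most $2T$. We run Algorithm~\ref{alg} with a greedy fallback, which connects each request to the nearest of the root, the earlier requests, and the samples in the trees already bought.

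Fix $k$ and $L$. Let $S=\{s_1,\dots,s_k\}$, and let $B$ be the $e^{-L}$-quantile of $f(X_{\le k})$.

\begin{claim}\label{cl:near}
With probability at least $1-2e^{-L}$, both of the following hold.
\begin{enumerate}
\item[(a)] For some set $I$ of all but at most $8L$ indices $i\le k$, the points $X_i,s_i$ with $i\in I$ lie on a rooted tree of cost at most $4B$.
\item[(b)] For some set $J$ of all but at most $238L$ indices $i\le k$, we have $\sum_{i\in J}d(X_i,S)\le230B$.
\end{enumerate}
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:tal} to the sequence of pairs $(X_i,s_i)$ and the event $\{f(X_{\le k})\le B,\ f(S)\le B\}$. This event has probability at least $e^{-2L}$. All but $K$ of the pairs lie on four rooted trees of cost at most $B$ each. Since $\Pr[K>8L]\le e^{4L}2^{-8L}\le e^{-L}$, (a) fails with probability at most $e^{-L}$. If $B=0$, then (a) implies (b), so assume $B>0$.

Generate each pair by drawing two labelled points from $D_i$ and tossing a fair coin to decide which is the request. Property (a) does not depend on the coins. Condition on draws that satisfy it, and fix $I$ and a path $p_1,\dots,p_M$ of length at most $8B$ through the $M=2|I|$ labelled points. Put $\theta=B/L$, and append a dummy step of length $\theta$ from $p_M$ to a new point $p_{M+1}$.

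For an interval $R=\{u,\dots,v\}\subseteq\{1,\dots,M\}$, let $\ell(R)$ be the smaller of $\theta$ and the length of the path from $p_u$ to $p_{v+1}$. Each step lies in at most $t$ of the subpaths with $|R|=t$, so $\sum_{|R|=t}\ell(R)\le9Bt$. A \emph{run} is a maximal interval consisting of requests. It is followed by a sample or by the dummy step. Hence
\[
\sum_{i\in I}\min\{d(X_i,S),\theta\}\ \le\ \Gamma:=\sum_{\text{runs }R}|R|\,\ell(R).
\]

Let $\lambda=1/(4\theta)$ and $\psi(R)=e^{\lambda|R|\ell(R)}-1\le\lambda|R|\ell(R)e^{|R|/4}$. Expand $e^{\lambda\Gamma}=\prod_{\text{runs }R}(1+\psi(R))$ as a sum over families of runs. The intervals in such a family are disjoint and consist of requests. Any $t$ given labelled points are all requests with probability at most $2^{-t}$. Taking the product below over all intervals, we obtain
\[
\E[e^{\lambda\Gamma}]\le\prod_R\big(1+2^{-|R|}\psi(R)\big)
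\le\exp\Big(9B\lambda\sum_{t\ge1}t^2\big(e^{1/4}/2\big)^t\Big)\le e^{225B\lambda}.
\]
Thus $\Pr[\Gamma>230B]\le e^{-5B\lambda}\le e^{-L}$. If $\Gamma\le230B$, then at most $230L$ indices in $I$ have $d(X_i,S)\ge\theta$. The other indices of $I$ form $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steiner}]
With probability at least $1-3e^{-L}$, the conclusions of Claim~\ref{cl:near} hold and $F:=f(X_{\le k})\ge B$. This event does not depend on the arrival order. Assume that it holds and that $F>0$.

Let $j$ be least with $m_j\ge8L$. Then $m_j\le64L^2$ and $2^j=O(1+\ln L)$. By (a) and (F1), the tree $\mathcal T(k,m_j)$ costs at most $16B$. Let $T_0$ be the first stage with $T_0\ge2^j\cdot16B$. From stage $T_0$ onward, at most $m_j$ of the samples $s_1,\dots,s_k$ lie outside the trees bought. (This is trivial if $m_j\ge n$.) Call these samples \emph{missing}.

Fix a stage $T\ge T_0$. For each request $x$ passed to the fallback in this stage, including one that would end it, let $g(x)$ be its greedy cost. By (F2), any $t$ of these requests have total greedy cost $O(\log(2t))F$. We divide the requests into three groups.

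Requests with index outside $J$ cost $O(1+\ln L)F$ in total. Requests with index in $J$ and $g(x)\le4d(x,S)$ cost at most $920B$ in total, by (b).

Every remaining request has $g(x)>4d(x,S)$, so a nearest sample to it is missing. Assign it to that sample. If $x$ arrives before $x'$ and both are assigned to the same sample, then
\[
g(x')\le d(x,x')\le\frac{g(x)+g(x')}4 ,
\]
so $g(x')\le g(x)/3$. The requests assigned to one sample therefore cost at most $3/2$ times the first of them. There are at most $m_j$ such first requests, so this group costs $O(\log(2m_j))F=O(1+\ln L)F$.

Thus in every stage $T\ge T_0$ the fallback needs at most $C'(1+\ln L)F$, for an absolute constant $C'$. Since $T_0=O(1+\ln L)F$, the algorithm does not pass some stage $T=O(1+\ln L)F$. The first statement of Lemma~\ref{lem:double} completes the proof.
\end{proof}

\section{Discussion}

For every covering problem, a good ratio of expectations can be turned into a guarantee against the realized optimum. The additional price of high confidence is governed by the adversarial version of the problem. We close with one consequence and the remaining gaps.

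\paragraph{Correlated or misspecified inputs.}
Suppose the algorithm is designed for $D$, but the input is drawn from an arbitrary distribution $Q$ with $\KL(Q\|D)=I$. Let $\Lambda(x)$ be the least $L\ge1$ for which the cost bound of Theorem~\ref{thm:main} holds on $x$, with $\eps=1$ and $k=n$. The theorem gives $\E_D[e^{\Lambda/2}]=O(1)$. The entropy inequality $\E_Q[\Lambda/2]\le I+\ln\E_D[e^{\Lambda/2}]$ then gives $\E_Q[\Lambda]=O(1+I)$. If $c(m)=O(\log(2m))$, concavity shows that the $\EoR$ under $Q$ is $O(\alpha(D)+\log(2+I))$.

The same argument applies to Theorem~\ref{thm:steiner}. Independent samples from the marginals of correlated Steiner tree requests thus give $\EoR$ $O(\log(2+I))$, where $I$ is the total correlation of the requests.

\paragraph{The exponent.}
The exponent $1+\eps$ is immaterial when $c$ is polylogarithmic. In general we do not know whether $O(\RoE(\Pi)+c(\log(1/\delta)))$ is attainable. Example~\ref{ex:tradeoff} shows that this cannot be achieved by strengthening Lemma~\ref{lem:censor}.

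\paragraph{Arrival order and efficiency.}
Our general theorems assume a known arrival order, and the algorithm of Theorem~\ref{thm:main} need not be efficient. Theorem~\ref{thm:steiner} removes both restrictions for Steiner tree. It is open whether they can be removed for all covering problems while keeping the tail of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}\small
\bibitem{Ala} S.~Alaei. Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. \emph{SIAM J. Comput.}, 2014.
\bibitem{AFGS} C.~J.~Argue, A.~Frieze, A.~Gupta and C.~Seiler. Learning from a sample in online algorithms. \emph{NeurIPS}, 2022.
\bibitem{APT} Y.~Azar, D.~Panigrahi and N.~Touitou. Online graph algorithms with predictions. \emph{SODA}, 2022.
\bibitem{BC} P.~Berman and C.~Coulston. On-line algorithms for Steiner tree problems. \emph{STOC}, 1997.
\bibitem{Dem} A.~Dembo. Information inequalities and concentration of measure. \emph{Ann. Probab.}, 1997.
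\bibitem{EMM} O.~Etesami, S.~Mahloujifar and M.~Mahmoody. Computational concentration of measure: Optimal bounds, reductions, and more. \emph{SODA}, 2020.
\bibitem{ELRRT} T.~Ezra, S.~Leonardi, R.~Reiffenh\"auser, M.~Russo and A.~Tsigonias-Dimitriadis. Prophet inequalities via the expected competitive ratio. arXiv, 2022; \emph{WINE}, 2023.
\bibitem{Fot} D.~Fotakis. On the competitive ratio for online facility location. \emph{Algorithmica}, 2008.
\bibitem{GGPS} Z.~Gao, E.~Gergatsouli, K.~Patton and S.~Singla. Online combinatorial optimization with graphical dependencies. arXiv:2507.16031, 2025.
\bibitem{Garg} N.~Garg. Saving an epsilon: A 2-approximation for the $k$-MST problem in graphs. \emph{STOC}, 2005.
\bibitem{GGLS} N.~Garg, A.~Gupta, S.~Leonardi and P.~Sankowski. Stochastic analyses for online combinatorial optimization problems. \emph{SODA}, 2008.
\bibitem{GGLMSS} F.~Grandoni, A.~Gupta, S.~Leonardi, P.~Miettinen, P.~Sankowski and M.~Singh. Set covering with our eyes closed. \emph{SIAM J. Comput.}, 2013.
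\bibitem{GKL} A.~Gupta, G.~Kehne and R.~Levin. Set covering with our eyes wide shut. \emph{SODA}, 2024.
\bibitem{HKLNP} A.~Hebbar, R.~Kumar, R.~Levin, J.~Naor and D.~Panigrahi. Online algorithms with a sample: Tight bounds and adversarial robustness. arXiv:2609.21889, 2026.
\bibitem{IW} M.~Imase and B.~M.~Waxman. Dynamic Steiner tree problem. \emph{SIAM J. Discrete Math.}, 1991.
\bibitem{KKKM} D.~Komm, R.~Kr\'alovi\v c, R.~Kr\'alovi\v c and T.~M\"omke. Randomized online computation with high probability guarantees. arXiv:1302.2805, 2013.
\bibitem{Mar} K.~Marton. A measure concentration inequality for contracting Markov chains. \emph{Geom. Funct. Anal.}, 1996.
\bibitem{Mey} A.~Meyerson. Online facility location. \emph{FOCS}, 2001.
\bibitem{Sch} G.~Schechtman. Concentration, results and applications. In \emph{Handbook of the Geometry of Banach Spaces}, vol.~2, 2003.
\bibitem{Tal} M.~Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES}, 1995.
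\end{thebibliography}

\appendix
\section{Omitted Proofs from Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Observation~\ref{obs:c}]
Monotonicity is immediate. Serving $t$ consecutive blocks of $m$ requests separately gives $c(tm)\le t\,c(m)$. Since $c(1)=1$, this also gives $c(m)\le m$.

For $j\ge0$, let $n_j$ be the largest $m\le n$ with $c(m)\le2^j$. Split the input into consecutive blocks of lengths $n_0,n_1,\dots$, and serve block $j$ by an optimal algorithm for $n_j$ requests. If $j$ is least with $c(m)\le2^j$, then $m\le n_j$. A sequence of length $m$ therefore ends by block $j$, and the ratio is at most $1+2+\dots+2^j\le4c(m)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tal}]
We follow Talagrand's induction \cite[Section~3.1]{Tal}, with the projection of a set replaced by its largest section. For a prefix $y$, let $h(y)$ be the probability under $P$ of lying in $A$, conditioned on starting with $y$.

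Before step $i$ we have written prefixes $y^1,y^2$ of length $i-1$ with $h(y^1),h(y^2)>0$. For $u$ in the support of the $i$th coordinate, let
\[
h_j^*=\max_uh(y^ju),\qquad g_j(u)=\frac{h(y^ju)}{h_j^*},\qquad g(u)=\max\{g_1(u),g_2(u)\}\le 1.
\]
To extend $y^j$ \emph{greedily} means to append a value attaining $h_j^*$. If $g(x_i)\ge1/2$, append $x_i$ to a sequence $y^j$ with $g_j(x_i)=g(x_i)$, and extend the other greedily. Otherwise extend both greedily and record a failure. Both values of $h$ stay positive. At the end they therefore equal $1$, so $y^1,y^2\in A$. The number of failures is at least $K(x)$.

Consider the potential $\Phi=2^{\#\text{failures}}/(h(y^1)h(y^2))$. With $G=\max\{g(X_i),1/2\}$, step $i$ multiplies $\Phi$ by
\[
\frac{h(y^1)}{h_1^*}\cdot\frac{h(y^2)}{h_2^*}\cdot\frac1G .
\]
Condition on the past and let $z=\E[G]$. For $j=1,2$ we have $z\ge\E[g_j(X_i)]=h(y^j)/h_j^*$. By convexity, $1/G\le3-2G$ on $[1/2,1]$. Hence $\E[1/G]\le3-2z\le1/z^2$, where the last step is the AM--GM inequality for $z,z,3-2z$. The multiplier thus has conditional expectation at most $1$. Since $\Phi$ starts at $P(A)^{-2}$ and ends at a value of at least $2^{K(X)}$, the lemma follows.
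\end{proof}

\end{document}
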